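\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\algrenewcommand\algorithmicrequire{\textbf{Input:}}
\algrenewcommand\algorithmicensure{\textbf{Output:}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\newtheorem{example}{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\NN}{\mathbb{Z}_{\geq 0}}
\newcommand{\ve}[1]{\boldsymbol{#1}}
\DeclareMathOperator{\lm}{lm}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\LP}{LP}

\title{Gaussian Elimination Applied to Decoding of\\ Rank-Metric and Subspace Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

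\begin{document}
\maketitle

\begin{abstract}
Puchinger, Rosenkilde, Li and Sidorenko solved two decoding problems by row reduction of skew polynomial matrices.
For the shift register problem of $\ell$-Interleaved Gabidulin codes, with size parameter $\mu$, they need $O(\ell\mu^2)$ field operations if all moduli have the form $x^d+c$, and $O(\ell^2\mu^2)$ otherwise.
For the interpolation step of Mahdavifar--Vardy codes with $n$ constraints, they need $O(\ell n^2)$.
We derive both results from one elementary procedure: Gaussian elimination in which each row starts as $x$ times an earlier row, as in the algorithm of Feng and Tzeng.
The proof uses nothing about skew polynomials beyond division with remainder, and it gives $O(\ell\mu^2)$ for all moduli.
It also yields the weak Popov bases.
\end{abstract}

\section{Introduction}

Two computational problems over skew polynomial rings recur in the decoding of rank-metric and subspace codes: multi-sequence shift register synthesis, and interpolation under degree constraints.
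Puchinger, Rosenkilde, Li and Sidorenko~\cite{PRLS} treat both by row reduction, and their main results are the bounds quoted in the abstract \cite[Theorems 2 and 4]{PRLS}.
Their proof carries the Mulders--Storjohann algorithm~\cite{MS} over to skew polynomials and analyses it with the Dieudonn\'e determinant.
It then develops a separate refinement for each problem, the Demand--Driven algorithm and the weak Popov walk.

This paper gives a short common proof of the two results.
In each problem we have a linear map $E$ from skew polynomial vectors to $\F^N$.
Call the index of the last non-zero entry of $E(\ve u)$ the \emph{level} of $\ve u$.
All the structure we need is the inequality
\[
  \lev(x\ve u)\leq\lev(\ve u)+h,
\]
which holds with $h=\ell$ for shift registers and with $h=0$ for interpolation.
Gaussian elimination lowers the level step by step.
If each new row starts as $x$ times an earlier row, the level rises by at most $h$ between the two, so the count of steps telescopes.

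Section~\ref{sec:prelim} fixes notation.
Section~\ref{sec:decoding} states the two problems and the main theorems, and reduces the problems to the elimination, which is analysed in Section~\ref{sec:elim}.
Section~\ref{sec:bases} obtains the row reduced bases that \cite{PRLS} computes along the way; it is not needed for decoding.

\subsection{Related Work}

The elimination and its restart rule are not new.
They come from the Fundamental Iterative Algorithm of Feng and Tzeng~\cite{FT}, which the restart makes quadratic on Hankel matrices.
Roth and Ruckenstein~\cite{RR} and Zeh, Gentner and Augot~\cite{ZGA} adapted it to interpolation for Reed--Solomon codes, after rewriting the interpolation conditions as a block Hankel system of syndromes.
Schmidt and Sidorenko~\cite{SS} adapted it, through intermediate algorithms, to sequences of different lengths.
These are the closest earlier arguments.
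We shorten them in two ways.
First, we eliminate directly on remainders and on evaluations, so no syndromes, reciprocal polynomials or power series are needed.
Second, we leave the degree conditions out of the elimination and test them only on its output, so different lengths and shifts need no separate treatment.

Over $\F[x]$, the shift register problem with arbitrary moduli was solved by row reduction in~\cite{Nielsen}.
Yu and Loeliger~\cite{YL} showed that the closely related simultaneous partial-inverse problem can be transformed to monomial moduli, and gave an algorithm of Berlekamp--Massey type for it.
Over skew polynomials, Sidorenko, Jiang and Bossert~\cite{SJB} gave a Berlekamp--Massey type algorithm for the classical multi-sequence problem, with the complexity obtained here.

The interpolation problem comes from the decoder of Mahdavifar and Vardy~\cite{MV}.
It can also be solved by the linearised K\"otter algorithm of Xie, Lin, Yan and Suter~\cite{XLYS}; see also~\cite{BW}.
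The use of standard monomials in Section~\ref{ssec:basisMV} is borrowed from Gr\"obner basis algorithms such as that of Marinari, M\"oller and Mora~\cite{MMM}.

With fast multiplication of skew polynomials, the dependence on the length can be made subquadratic at the price of a higher power of $\ell$~\cite{SB,BJPR,BJR}.
We do not improve on those algorithms.
None of the results mentioned in this subsection is used in our proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Skew Polynomials}

Fix a field $\F$ and an automorphism $\theta$ of $\F$.
We work in $\R=\F[x;\theta]$, where $x\alpha=\theta(\alpha)x$ for $\alpha\in\F$, and we put $\deg0=-\infty$.
Scalars and polynomials always act from the left.
As in~\cite{PRLS}, each arithmetic operation in $\F$ and each application of $\theta$ has unit cost.

For $f,g\in\R$ with $g\neq0$ there are unique $q,r\in\R$ with $f=qg+r$ and $\deg r<\deg g$~\cite{Ore}.
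We write $r=f\bmod g$, and call two polynomials congruent modulo $g$ if their difference lies in $\R g$.
The remainder is $\F$-linear in $f$, and it has the least degree in the congruence class of $f$.

The value of $f=\sum_jf_jx^j$ at $\alpha\in\F$ is $f(\alpha)=\sum_jf_j\theta^j(\alpha)$.
It is $\F$-linear in $f$, and $(xf)(\alpha)=\theta(f(\alpha))$.

\subsection{Monomials and the Weak Popov Form}

Let $\ve e_0,\dots,\ve e_{m-1}$ be the unit vectors of $\R^m$, and fix a shift $\ve w\in\NN^m$.
The \emph{monomial} $x^j\ve e_t$ has \emph{position} $t$ and \emph{weight} $j+w_t$.
We order monomials by weight, break ties by position, and list them as
\[
  b_0<b_1<b_2<\cdots.
\]
Note that $b<xb$, and that $b<b'$ implies $xb<xb'$.
For $\ve u\neq\ve0$, the \emph{leading monomial} $\lm(\ve u)$ is the largest monomial occurring in $\ve u$, and $\LP(\ve u)$ is its position.
Thus $\lm(x\ve u)=x\lm(\ve u)$.

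A basis of a submodule of $\R^m$ is in \emph{$\ve w$-shifted weak Popov form} if its vectors have distinct leading positions.
This agrees with the definition in~\cite{PRLS}.
The following standard criterion is used only in Section~\ref{sec:bases}.

\begin{lemma}\label{lem:popov}
Let $\M\subseteq\R^m$ be a submodule, and let $\ve v_0,\dots,\ve v_{m-1}\in\M$ have $\LP(\ve v_t)=t$.
Suppose that $\lm(\ve z)\geq\lm(\ve v_{\LP(\ve z)})$ for all non-zero $\ve z\in\M$.
Then the $\ve v_t$ are a basis of $\M$ in $\ve w$-shifted weak Popov form.
\end{lemma}

\begin{proof}
The leading monomial of a non-zero $\ve z\in\M$ can be cancelled by subtracting some $\alpha x^j\ve v_t$.
Repeating this reaches $\ve0$, so the $\ve v_t$ generate $\M$.
They are independent because non-zero multiples of different $\ve v_t$ have different leading positions.
\end{proof}

\subsection{Echelon Sequences}

Let $E=(E_1,\dots,E_N):\R^m\to\F^N$ be an $\F$-linear map.

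\begin{definition}
The \emph{level} $\lev(\ve u)$ is the largest $p$ with $E_p(\ve u)\neq0$, and it is $0$ if $E(\ve u)=\ve0$.
The map $E$ has \emph{drift} $h\in\NN$ if $\lev(x\ve u)\leq\lev(\ve u)+h$ for all $\ve u\in\R^m$.
An \emph{echelon sequence} of length $K$ consists of vectors $\ve u_0,\dots,\ve u_{K-1}$ with $\lm(\ve u_a)=b_a$, no two of which have the same non-zero level.
\end{definition}

\begin{lemma}\label{lem:echelon}
Let $\ve u_0,\dots,\ve u_{K-1}$ be an echelon sequence, and let $\lm(\ve f)=b_d$ with $d<K$.
Then $\lev(\ve u_d)\leq\lev(\ve f)$, and $\lev(\ve f)=\lev(\ve u_a)$ for some $a\leq d$.
\end{lemma}

\begin{proof}
By triangularity, $\ve f=\sum_{a\leq d}\alpha_a\ve u_a$ with $\alpha_a\in\F$ and $\alpha_d\neq0$.
The non-zero levels are distinct, so $\lev(\ve f)=\max\{\lev(\ve u_a):\alpha_a\neq0\}$.
\end{proof}

\section{Decoding Problems in Rank-Metric and Subspace Codes}\label{sec:decoding}

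Both problems will be solved by one call to Algorithm~\ref{alg:elim}.
By Theorem~\ref{thm:elim} in Section~\ref{sec:elim}, if $E$ has drift $h$ and the table $E(b_0),\dots,E(b_{K-1})$ is given, that algorithm finds an echelon sequence of length $K$, together with its levels, at cost
\begin{equation}\label{eq:cost}
  O\big(mNK+(h+1)K^2\big).
\end{equation}

\subsection{Interleaved Gabidulin Codes: Shift Registers}\label{ssec:gab}

The key equations for Interleaved Gabidulin codes are instances of the following problem; see \cite[Section 3.1]{PRLS}.

\begin{problem}\label{prob:sr}
The input consists of $s_i,g_i\in\R$ with $g_i\neq0$ and $\deg s_i\leq\deg g_i$ for $i=1,\dots,\ell$, and a shift $\ve\gamma=(\gamma_0,\dots,\gamma_\ell)\in\NN^{\ell+1}$.
Among all $(\lambda,\omega_1,\dots,\omega_\ell)\in\R^{\ell+1}$ with
\begin{align}
  \lambda s_i&\equiv\omega_i \pmod{g_i}, & i&=1,\dots,\ell,\label{eq:cong}\\
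  \deg\omega_i+\gamma_i&<\deg\lambda+\gamma_0, & i&=1,\dots,\ell,\label{eq:deg}
\end{align}
find one for which $\deg\lambda$ is least.
\end{problem}

Let $\mu=\max_{i\geq1}(\gamma_i+\deg g_i)$.
We assume $\mu\geq1$, since otherwise $(1,0,\dots,0)$ is a solution.
Let $\M$ be the module of all vectors satisfying \eqref{eq:cong}.

\begin{theorem}\label{thm:sr}
For arbitrary moduli $g_i$, Problem~\ref{prob:sr} can be solved in $O(\ell\mu^2)$ operations.
The same bound suffices for the zeroth column of a basis of $\M$ in $\ve\gamma$-shifted weak Popov form, and $O(\ell^2\mu^2)$ suffices for the whole basis.
\end{theorem}

\begin{proof}
Order the monomials of $\R^{\ell+1}$ using the shift $\ve\gamma$.
Let $c_1<\dots<c_N$ be the monomials $x^j\ve e_i$ with $i\geq1$ and $j<\deg g_i$.
They have weight less than $\mu$, and $N\leq\ell\mu$.
For $f\in\R$ put
\[
  \rho(f)=(0,\ fs_1\bmod g_1,\ \dots,\ fs_\ell\bmod g_\ell),
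\]
and let $E_p(f)$ be the coefficient of $c_p$ in $\rho(f)$.
This defines $E:\R\to\F^N$, so here $m=1$ and $b_a=x^a$.
If $\rho(f)\neq\ve0$, then $\lm(\rho(f))=c_{\lev(f)}$.

\emph{The drift is $\ell$.}
For $i\geq1$ we have
\begin{equation}\label{eq:step}
  \rho(xf)_i=\big(x\,\rho(f)_i\big)\bmod g_i .
\end{equation}
Let $p=\lev(f)$.
If $p=0$, then $\rho(xf)=\ve0$.
Otherwise every monomial of $\rho(xf)$ is at most $xc_p$, because taking a remainder does not raise the degree.
The interval $(c_p,xc_p]$ contains at most one monomial of each position, since $b>c_p$ implies $xb>xc_p$.
Hence $\lev(xf)\leq p+\ell$.

\emph{Cost.}
Each remainder in \eqref{eq:step} needs one subtraction of a scalar multiple of $g_i$, as does $s_i\bmod g_i$.
So the table $\rho(1),\rho(x),\dots,\rho(x^\mu)$ costs $O(\ell\mu^2)$.
By \eqref{eq:cost} with $K=\mu+1$, an echelon sequence $u_0,\dots,u_\mu$ also costs $O(\ell\mu^2)$.

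\emph{The solution.}
Call $f\neq0$ \emph{admissible} if all monomials of $\rho(f)$ have weight less than $\deg f+\gamma_0$.
Remainders have least degree in their classes, so $\lambda$ can be completed to a vector satisfying \eqref{eq:cong} and \eqref{eq:deg} if and only if it is admissible.
Admissibility depends only on the degree and the level, and for a fixed degree it is preserved by lowering the level.
So by Lemma~\ref{lem:echelon}, if some polynomial of degree $a\leq\mu$ is admissible, then so is $u_a$.
Moreover $u_\mu$ is admissible, since all $c_p$ have weight less than $\mu$.
Therefore the first admissible $u_d$ has the least possible degree, and $u_d\ve e_0+\rho(u_d)$ is a solution.
We read off $d$ from the levels, and compute $\rho(u_d)$ from the table in $O(\ell\mu^2)$ operations.

The statements on the basis follow from Proposition~\ref{prop:sr}.
\end{proof}

\subsection{Mahdavifar--Vardy Codes: Interpolation}\label{ssec:mv}

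The interpolation step of the decoder in~\cite{MV} is the following problem.
In \cite[Problem 2]{PRLS} it is also assumed that $n>\binom{\ell+1}{2}(k-1)$ and that the $y_{i,0}$ are linearly independent over a subfield.
We need neither assumption.

\begin{problem}\label{prob:mv}
The input consists of positive integers $\ell,k,n$ and points $(y_{i,0},\dots,y_{i,\ell})\in\F^{\ell+1}$ for $i=1,\dots,n$.
With $\chi=\big\lceil\frac{n+1}{\ell+1}+\frac12\ell(k-1)\big\rceil$, find a non-zero $\ve Q\in\R^{\ell+1}$ such that
\begin{align}
  \textstyle\sum_{t=0}^{\ell}Q_t(y_{i,t})&=0, & i&=1,\dots,n,\label{eq:zero}\\
  \deg Q_t+t(k-1)&<\chi, & t&=0,\dots,\ell.\label{eq:chi}
\end{align}
\end{problem}

\begin{theorem}\label{thm:mv}
Problem~\ref{prob:mv} can be solved in $O(\ell n^2)$ operations.
For any shift $\ve w$, the same bound suffices for a basis in $\ve w$-shifted weak Popov form of the module of all $\ve Q$ satisfying \eqref{eq:zero}.
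\end{theorem}

\begin{proof}
Take $m=\ell+1$, $N=n$ and the shift $w_t=t(k-1)$.
Let $E_i(\ve Q)$ be the left-hand side of \eqref{eq:zero}.
Then $E_i(x\ve Q)=\theta(E_i(\ve Q))$, so $E$ has drift $0$.
By the same identity, each row of the table is either part of the input or the image under $\theta$ of an earlier row.
So the table for $K=n+1$ costs $O(n^2)$, and by \eqref{eq:cost} an echelon sequence $\ve u_0,\dots,\ve u_n$ costs $O(\ell n^2)$.

There are only $n$ non-zero levels, so some $\ve u_a$ has level $0$, that is, it satisfies \eqref{eq:zero}.
The number of monomials of weight less than $\chi$ is at least
\[
  \sum_{t=0}^{\ell}\big(\chi-t(k-1)\big)=(\ell+1)\Big(\chi-\tfrac12\ell(k-1)\Big)\geq n+1 .
\]
Hence $b_0,\dots,b_n$ all have weight less than $\chi$, and $\ve u_a$ satisfies \eqref{eq:chi}.

The statement on the basis is Proposition~\ref{prop:mv}.
\end{proof}

\section{Gaussian Elimination with Restarts}\label{sec:elim}

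Algorithm~\ref{alg:elim} has one \emph{round} for each monomial.
It keeps a current vector $\ve u$, an upper bound $p$ on its level, and at most one pivot $T[p]$ for each non-zero level.

\begin{algorithm}[ht]
\caption{Compute an echelon sequence}\label{alg:elim}
\begin{algorithmic}[1]
\Require The table $E(b_0),\dots,E(b_{K-1})$ of a map $E:\R^m\to\F^N$ with drift $h$.
\Ensure An echelon sequence $\ve u_0,\dots,\ve u_{K-1}$ and its levels $p_0,\dots,p_{K-1}$.
\State Mark $T[1],\dots,T[N]$ as empty.
\For{$a=0,\dots,K-1$}
  \State \textbf{if} $b_a$ is a unit vector \textbf{then} $(\ve u,p)\gets(b_a,\,N)$.\label{line:start}
  \State \textbf{if} $b_a=xb_{a'}$ \textbf{then} $(\ve u,p)\gets\big(x\ve u_{a'},\ \min\{N,\,p_{a'}+h\}\big)$.\label{line:restart}
  \While{$p>0$}
    \State $\alpha\gets E_p(\ve u)$.
    \If{$\alpha\neq0$}
      \State \textbf{if} $T[p]$ is empty \textbf{then} set $T[p]\gets\alpha^{-1}\ve u$ and leave the while-loop.\label{line:store}
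      \State $\ve u\gets\ve u-\alpha\,T[p]$.\label{line:cancel}
    \EndIf
    \State $p\gets p-1$.
  \EndWhile
  \State $(\ve u_a,p_a)\gets(\ve u,p)$.
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:elim}
Algorithm~\ref{alg:elim} is correct.
It makes at most $mN+(h+1)K$ passes through the while-loop, and it uses $O\big(mNK+(h+1)K^2\big)$ operations.
\end{theorem}

\begin{proof}
Throughout round $a$ we have
\begin{equation}\label{eq:inv}
  \lm(\ve u)=b_a\qquad\text{and}\qquad\lev(\ve u)\leq p .
\end{equation}
Indeed, this holds after Lines~\ref{line:start} and~\ref{line:restart}, by induction on $a$ and the definition of drift.
A pivot $T[p]$ from an earlier round has leading monomial below $b_a$, level $p$, and $E_p(T[p])=1$.
So Line~\ref{line:cancel} preserves \eqref{eq:inv} and makes $E_p(\ve u)=0$.
Thus $p$ is decreased only when $E_p(\ve u)=0$.
The loop ends with $p=0$ or with $E_p(\ve u)\neq0$, so $p_a=\lev(\ve u_a)$.
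A round with $p_a>0$ fills the empty slot $T[p_a]$, so no non-zero level occurs twice.
This proves correctness.

Round $a$ makes at most $N-p_a+1$ passes if $b_a$ is a unit vector, and at most $p_{a'}+h-p_a+1$ passes if $b_a=xb_{a'}$.
Suppose that $K_t$ of the rounds belong to position $t$, that is, to $\ve e_t,x\ve e_t,\dots,x^{K_t-1}\ve e_t$.
Their bounds telescope to at most $N+(h+1)K_t$.
Summing over $t$ gives $mN+(h+1)K$.

Every vector involves only $b_0,\dots,b_{K-1}$, and $E_p(\ve u)$ is the inner product of the coefficients of $\ve u$ with a column of the table.
So each pass, and each execution of Line~\ref{line:restart}, costs $O(K)$.
\end{proof}

Problems~\ref{prob:sr} and~\ref{prob:mv} are now solved within the stated bounds.

\begin{example}
Let $\F=\F_4=\F_2(\zeta)$ and $\theta(\alpha)=\alpha^2$.
Consider Problem~\ref{prob:sr} with $\ell=1$, $\ve\gamma=(0,0)$, $s_1=\zeta x^2+1$ and $g_1=x^3+x+1$.
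The remainders of $s_1$, $xs_1$ and $x^2s_1$ are
\[
  \zeta x^2+1,\qquad \zeta x+\zeta^2,\qquad \zeta^2x^2+\zeta x .
\]
The first two rounds give $u_0=1$ at level $3$ and $u_1=x$ at level $2$, and neither is admissible.
The next round starts from $xu_1=x^2$, subtracts $\zeta u_0$ and then $u_1$, and stops at level $1$.
This gives the solution $(\lambda,\omega_1)=(x^2+x+\zeta,\ 1)$.
\end{example}

\section{Row Reduced Bases}\label{sec:bases}

It remains to prove the statements on bases in Theorems~\ref{thm:sr} and~\ref{thm:mv}.

\subsection{Shift Register Problems}

Here the basis is already contained in the echelon sequence.
Keep the notation of the proof of Theorem~\ref{thm:sr}, and write $\bar f=f\ve e_0+\rho(f)\in\M$.
Put $\ve v_0=\bar u_d$.
For $i\geq1$, consider $g_i\ve e_i$ and all $\bar u_a$ with leading position $i$, and let $\ve v_i$ be one of these with the least leading monomial.

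\begin{proposition}\label{prop:sr}
The vectors $\ve v_0,\dots,\ve v_\ell$ are a basis of $\M$ in $\ve\gamma$-shifted weak Popov form.
Given the echelon sequence and the table, their zeroth entries need no further operations in $\F$, and each whole vector costs $O(\ell\mu^2)$.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:popov}.
Condition \eqref{eq:deg} says precisely that the leading position is $0$, so $\ve v_0$ has the required minimality by the choice of $d$.

Let $\ve z\in\M$ have leading position $i\geq1$.
If $\deg z_i\geq\deg g_i$, then $\lm(\ve z)\geq\lm(g_i\ve e_i)\geq\lm(\ve v_i)$.
Otherwise put $f=z_0$.
Passing from $\ve z$ to $\bar f$ keeps entry $i$ and raises no degree.
Hence $\lm(\ve z)=\lm(\bar f)=c_p$, where $p=\lev(f)>0$.
In particular $f\neq0$ and $x^{\deg f}\ve e_0<c_p$, so $\deg f<\mu$.
Lemma~\ref{lem:echelon} gives $a\leq\deg f$ with $\lev(u_a)=p$.
Then $\lm(\bar u_a)=\max\{x^a\ve e_0,c_p\}=\lm(\ve z)$, and so $\lm(\ve v_i)\leq\lm(\ve z)$.

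The monomial $\lm(\bar u_a)$ is determined by $a$ and $p_a$, so choosing the $\ve v_i$ needs no operations in $\F$.
Each zeroth entry is $0$ or some $u_a$, and each $\rho(u_a)$ is a linear combination of at most $\mu+1$ rows of the table.
\end{proof}

\subsection{Interpolation Problems}\label{ssec:basisMV}

Let $E$ be the map from the proof of Theorem~\ref{thm:mv}, with $m=\ell+1$ and any shift $\ve w$.
Its kernel is a submodule, since it is an $\F$-subspace closed under multiplication by $x$.
We run Algorithm~\ref{alg:elim} with $h=0$ and no bound on $a$, computing the row $E(b_a)$ at the start of its round.
Call $b_a$ \emph{standard} if its round ends with $p_a>0$.
If the round ends with $p_a=0$, put $\ve v_t=\ve u_a$, where $t$ is the position of $b_a$.
We make two changes:
\begin{enumerate}
\item[(i)] Once $\ve v_t$ is defined, skip all later monomials of position $t$. Stop when every $\ve v_t$ is defined.
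\item[(ii)] After Line~\ref{line:restart}, remove from $\ve u$ each monomial $\lm(\ve v_t)$ found so far, by subtracting a scalar multiple of $\ve v_t$.
\end{enumerate}
Vectors are stored by their non-zero coefficients.

\begin{proposition}\label{prop:mv}
This procedure finds a basis $\ve v_0,\dots,\ve v_\ell$ of $\ker E$ in $\ve w$-shifted weak Popov form, using $O(\ell n^2)$ operations.
\end{proposition}

\begin{proof}
The vectors subtracted in (ii) have level $0$ and leading monomial below $b_a$.
So \eqref{eq:inv} still holds, and the non-zero levels are still distinct.
Hence there are at most $n$ standard monomials, and the procedure stops after at most $n+m$ rounds.

Assign to each skipped monomial $x^j\lm(\ve v_t)$ the vector $x^j\ve v_t$, which has level $0$.
Together with the computed vectors, these give echelon sequences of every length.
By Lemma~\ref{lem:echelon}, the leading monomial of a non-zero $\ve z\in\ker E$ is not standard.
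So $\lm(\ve z)\geq\lm(\ve v_{\LP(\ve z)})$, and Lemma~\ref{lem:popov} shows that we have a basis.

For the cost, we show by induction on $a$ that during the while-loop all monomials of $\ve u$ other than $b_a$ are standard.
This is clear after Line~\ref{line:start}.
In Line~\ref{line:restart}, the monomial $b_{a'}$ is standard by (i), so $\ve u_{a'}$ involves only standard monomials $b\leq b_{a'}$.
For such a $b<b_{a'}$, the monomial $xb<b_a$ was not skipped, so it is either standard or some $\lm(\ve v_t)$.
Step (ii) removes the latter kind and introduces only standard monomials.
Line~\ref{line:cancel} also introduces only standard monomials, which completes the induction.

Thus $\ve u$ has at most $n+1$ terms in the while-loop, and each pass costs $O(n)$.
The count in Theorem~\ref{thm:elim} gives at most $mn+(n+m)$ passes.
Each of the at most $n+m$ table rows costs $O(n)$.
Line~\ref{line:restart} is executed once for each standard monomial, and together with (ii) it costs $O(mn)$.
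The total is $O(mn^2)$.
\end{proof}

\section{Conclusion}

The two decoding bounds of~\cite{PRLS} follow from one loop invariant and one telescoping sum.
The shift register problem is the case $(m,h)=(1,\ell)$ of Theorem~\ref{thm:elim}, and the interpolation problem is the case $(m,h)=(\ell+1,0)$.
The moduli enter only through a table of remainders, which is why their shape has no effect on the bound $O(\ell\mu^2)$.

The price is memory: that table holds $O(\ell\mu^2)$ field elements, whereas the Demand--Driven algorithm of~\cite{PRLS} stores $O(\ell\mu)$.
Also, \cite{PRLS} analyses row reduction of general skew polynomial matrices.
The two decoding theorems do not need that analysis, and we have not reproved it.

\end{document}
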